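\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\lb}{\overline\lambda}

\title[A short proof of multiplicity]{A short proof of multiplicity for a
non-coercive elliptic problem with critical growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35J62, 35B45}
\keywords{Quadratic growth in the gradient, a priori bounds, stable solutions}

\begin{document}

\begin{abstract}
Let $(P_\lambda)$ be the Dirichlet problem for
$-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x)$, where $c\gneqq0$ and $h$ are
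in $L^p$, $p>N$, and $\mu$ lies between two positive constants. De Coster and
Jeanjean proved that, if $(P_0)$ is solvable, there is $\lb\in\,]0,+\infty]$
such that $(P_\lambda)$ has two ordered solutions for $0<\lambda<\lb$ and, when
$\lb$ is finite, exactly one for $\lambda=\lb$. We give a short proof under the
same hypotheses. The a priori bound comes from Green's formula and the
Alexandrov--Bakelman--Pucci estimate, with no Hardy--Sobolev or Harnack
inequality. The first solution comes from convexity and the implicit function
theorem, with no use of the method of lower and upper solutions.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the problem
\begin{equation*}
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x),\qquad
u\in H^1_0(\Omega)\cap L^\infty(\Omega),
\tag{$P_\lambda$}
\end{equation*}
where $\lambda\ge0$ and
\begin{equation*}
\left\{\begin{array}{l}
\Omega\subset\R^N,\ N\ge2,\ \text{is a bounded domain of class }C^{1,1},\\[1mm]
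c,h\in L^p(\Omega)\ \text{with }N<p<\infty,\ \text{and }c\gneqq0,\\[1mm]
\mu\in L^\infty(\Omega)\ \text{and}\ 0<\mu_1\le\mu(x)\le\mu_2 .
\end{array}\right.
\tag{A}
\end{equation*}
The equation is understood weakly, with test functions in
$H^1_0(\Omega)\cap L^\infty(\Omega)$. No sign is imposed on $h$.

When the coefficient of $u$ is bounded above by a negative constant, existence
and uniqueness are classical \cite{BMP,BM}. For small $\lambda>0$ the picture is
different. Two solutions were found by Jeanjean and Sirakov \cite{JS} for
constant $\mu$ and small $h$, and by Arcoya, De Coster, Jeanjean and Tanaka
\cite{ACJT} for variable $\mu$ and $h\gneqq0$, provided $(P_0)$ is solvable. De
Coster and Jeanjean \cite{DJ} then removed the sign condition on $h$. Our aim is
a simpler proof of their theorem, whose statement uses the following order.

\begin{definition}
Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. For $u,v\in C(\Ob)$ we
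write $u\ll v$ if $v-u\ge\eps\delta$ for some $\eps>0$.
\end{definition}

In \cite{DJ} a first eigenfunction, which is comparable to $\delta$, is used in
place of $\delta$. The order is the same.

\begin{thm}[{\cite[Theorem 1.3]{DJ}}]\label{main}
Suppose that {\rm(A)} holds and that $(P_0)$ has a solution $u_0$. Then there is
$\lb\in\,]0,+\infty]$ with the following properties.
\begin{enumerate}
\item[(i)] For $0<\lambda<\lb$, $(P_\lambda)$ has two solutions
$u_{\lambda,1}\ll u_{\lambda,2}$. As $\lambda\to0^+$, $u_{\lambda,1}\to u_0$ in
$C^1_0(\Ob)$ and $\max u_{\lambda,2}\to+\infty$.
\item[(ii)] If $\lb<+\infty$, then $(P_{\lb})$ has exactly one solution.
\end{enumerate}
\end{thm}

The three companion theorems of \cite{DJ} then take a few lines each. They keep
the hypotheses and notation of Theorem \ref{main}.

\begin{thm}[{\cite[Theorem 1.2]{DJ}}]\label{cont}
Let $\mathcal C^+$ be the component of $(0,u_0)$ in the set of pairs
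$(\lambda,u)\in[0,+\infty[\,\times C(\Ob)$ such that $u$ solves $(P_\lambda)$.
Either $\mathcal C^+$ projects onto $[0,+\infty[$, or it contains a sequence
$(\lambda_n,u_n)$ with $\lambda_n\to0^+$ and $\max u_n\to+\infty$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{DJ}}]\label{pos}
Suppose that $u_0\ge0$ and $cu_0\gneqq0$. Then $\lb<+\infty$, and
$u_0\ll u_{\lambda,1}\ll u_{\lambda',1}$ for $0<\lambda<\lambda'<\lb$. For
$\lambda>0$, any solution $u\ge0$ of $(P_\lambda)$ satisfies $u\gg u_0$, and
such a solution exists if and only if $\lambda\le\lb$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{DJ}}]\label{neg}
Suppose that $u_0\le0$ and $cu_0\lneqq0$. Then $\lb=+\infty$, and
$u_{\lambda',1}\ll u_{\lambda,1}\ll u_0$ for $0<\lambda<\lambda'$. Moreover
$u_{\lambda,1}$ is the only non-positive solution of $(P_\lambda)$, so that
$\max u_{\lambda,2}>0$.
\end{thm}

There are two difficulties, and the first is an upper bound on the solutions. In
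\cite{ACJT,DJ} it is obtained by the Brezis--Turner method \cite{BT}, through a
weighted Hardy--Sobolev inequality and a delicate choice of exponents. Souplet
\cite{So} used weighted Lebesgue spaces to treat non-negative solutions for
$N\le5$, allowing $\mu$ to vanish. The shortest earlier argument that we know is
Sirakov's \cite{S1,S2}, developed in \cite{NS,DFJ}. It bounds a small power of
$e^{u}$ in $L^1$ by a quantitative Hopf lemma and a boundary weak Harnack
inequality, and concludes by a local maximum principle. That method reaches far
more general equations than $(P_\lambda)$, but rests on substantial boundary
estimates.

We keep Sirakov's two stages and replace each by a short global computation.
Green's formula bounds $\int e^{\eps u}$ for one small $\eps>0$. The
Alexandrov--Bakelman--Pucci estimate shows that, if $M=\max u$ is large, then
$e^{\eps M}\le CM^s\int e^{\eps u}$ with $s$ fixed. The loss is only polynomial
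in $M$, so the size of $\eps$ does not matter. These steps are close to
\cite[Lemmas 4 and 1]{So}; there, however, the first bound is local and the
second step requires a large exponent.

The second difficulty is to produce and order the solutions. In \cite{DJ} this
is done with a theorem on extremal solutions and on the degree between lower and
upper solutions, together with the construction of a lower solution lying below
all upper solutions. We need neither. The nonlinearity is convex in
$(u,\nabla u)$, so we can follow the stable solution from $\lambda=0$ until it
degenerates, as Keener and Keller \cite{KK} and Crandall and Rabinowitz
\cite{CR} did for convex semilinear problems. One inequality, \eqref{convex}
below, gives both the ordering and the uniqueness at $\lb$. We retain from
\cite{DJ} the test functions $u^-$ (an idea credited there to \cite{APP}) and
$\phi^2$, and the computation of the total degree by adding a large source.

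Section \ref{prelim} collects the linear tools and the properties of stable
solutions, Section \ref{bound} contains the a priori bound, and Section
\ref{results} the proofs of the theorems above. Section \ref{compl}, which is
not needed for them, recovers two further theorems of \cite{DJ}. The Appendix
proves a standard regularity lemma. No result of \cite{DJ}, or of the other
papers on $(P_\lambda)$, is used.

\smallskip\noindent
{\bf Notations.} We set $X=W^{2,p}(\Omega)\cap H^1_0(\Omega)$, which embeds
compactly in $C^1_0(\Ob)$. The set $\{w\in X\mid w\gg0\}$ is open in $X$. We
write $u^\pm=\max\{\pm u,0\}$ and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.
Integrals are over $\Omega$ unless otherwise indicated. Constants $C$ may depend
on $\Omega,p,c,\mu_1,\mu_2$ and on the number $R$ in the statement being proved,
but not on $\lambda$, $h$ or $u$.

\section{Preliminary results}\label{prelim}

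Fix once and for all $s\ge3$ with $\frac1p+\frac1s\le\frac1N$. We use two
classical facts.
\begin{enumerate}
\item[(F1)] Let $b\in L^\infty(\Omega,\R^N)$ and let $d\ge0$ be a constant. Then
$\mathcal A=-\Delta+b\cdot\nabla+d$ is an isomorphism from $X$ onto
$L^p(\Omega)$. If $w\in W^{2,p}(\Omega)$, $\mathcal Aw\ge0$ and $w\ge0$ on
$\partial\Omega$, then $w\equiv0$ or $w\gg0$. See \cite[Chapter 9]{GT} and
\cite[Theorem 3.27]{Tr}.
\item[(F2)] If $w\in X$ and $-\Delta w\le fg$ a.e.\ on $\{w>0\}$, then
$\max w\le C\|f\|_p\|g\|_s$. This is the Alexandrov--Bakelman--Pucci estimate
\cite[Theorem 9.1]{GT} followed by H\"older's inequality.
\end{enumerate}
The next lemma is also standard. We prove it in the Appendix.

\begin{lem}\label{reg}
Let $u\in H^1_0(\Omega)\cap L^\infty(\Omega)$ solve
$-\Delta u=\mu|\nabla u|^2+f$, with $\|u\|_\infty+\|f\|_p\le R$. Then $u\in X$
and $\|u\|_X\le C$.
\end{lem}

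When $h$ varies we write $(P_{\lambda,h})$ for $(P_\lambda)$. By Lemma
\ref{reg}, its solutions are the zeros in $X$ of
$$
F_{\lambda,h}(u)=-\Delta u-\lambda cu-\mu|\nabla u|^2-h .
$$
An {\it upper solution} is a function $\beta\in W^{2,p}(\Omega)$ with
$F_{\lambda,h}(\beta)\ge0$ a.e.\ and $\beta\ge0$ on $\partial\Omega$. The
linearization at a solution $u$ is
$$
L_u=-\Delta-2\mu\nabla u\cdot\nabla-\lambda c .
$$
Expanding the square, we find for every upper solution $\beta$
\begin{equation}\label{convex}
L_u(\beta-u)=F_{\lambda,h}(\beta)+\mu|\nabla(\beta-u)|^2
\ge\mu|\nabla(\beta-u)|^2 .
\end{equation}
Also, since $\lambda c\ge0$, (F1) shows that for $w\in W^{2,p}(\Omega)$
\begin{equation}\label{hopf}
w\ge0\ \text{ and }\ L_uw\ge0\quad\Longrightarrow\quad
w\equiv0\ \text{ or }\ w\gg0 .
\end{equation}

\begin{definition}
A solution $u$ is {\it semistable} if $L_u\phi\ge0$ for some
$\phi\in W^{2,p}(\Omega)$ with $\phi\gg0$. It is {\it stable} if $\phi$ can be
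chosen so that $L_u\phi\gneqq0$.
\end{definition}

When $\lambda=0$ every solution is stable: by (F1) we can take
$\phi=L_u^{-1}1$. The following lemma is the usual sweeping argument.

\begin{lem}\label{sweep}
Let $\phi,w\in W^{2,p}(\Omega)$, with $\phi\gg0$ and $w\ge0$ on
$\partial\Omega$. If $L_u\phi$ and $L_uw$ are non-negative and not both zero,
then $w\equiv0$ or $w\gg0$.
\end{lem}

\begin{proof}
Since $w$ is bounded below by a multiple of $-\delta$, there is a least $t\ge0$
such that $z=w+t\phi\ge0$. If $t>0$, then $L_uz\gneqq0$, so $z\gg0$ by
\eqref{hopf}. Hence $z+\eta w\ge0$ for some $\eta>0$, that is,
$w+\frac t{1+\eta}\phi\ge0$, against the choice of $t$. So $t=0$ and
\eqref{hopf} applies to $w$.
\end{proof}

\begin{prop}\label{stable}
Let $u$ be a solution of $(P_{\lambda,h})$.
\begin{enumerate}
\item[(i)] If $u$ is semistable and $\beta\ne u$ is an upper solution, then
$u\ll\beta$ and $u$ is stable. In particular, there is at most one semistable
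solution.
\item[(ii)] If $u$ is stable, then $L_u:X\to L^p(\Omega)$ is an isomorphism and
$L_u^{-1}g\gg0$ whenever $g\gneqq0$. For $(\lambda',h')$ near $(\lambda,h)$ in
$[0,+\infty[\,\times L^p(\Omega)$, the problem $(P_{\lambda',h'})$ has exactly
one solution in a fixed neighbourhood of $u$ in $X$. This solution is stable and
is a $C^1$ function of $(\lambda',h')$.
\item[(iii)] If $u$ is the limit in $X$ of stable solutions $u_n$ of
$(P_{\lambda_n,h_n})$, with $\lambda_n\to\lambda$, then $u$ is semistable.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $w=\beta-u$. If $w$ is not constant, then $L_uw\gneqq0$ by
\eqref{convex}, and $w\gg0$ by Lemma \ref{sweep}. Taking $\phi=w$ shows that $u$
is stable. If $w$ is constant, it is positive and $0\le L_uw=-\lambda cw$. Then
$\lambda=0$, and again $u$ is stable.

(ii) If $w\in X$ and $L_uw=0$, Lemma \ref{sweep} applied to $\pm w$ gives
$w=0$. As $L_u$ is a compact perturbation of $-\Delta:X\to L^p(\Omega)$, it is
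an isomorphism. The same lemma gives $L_u^{-1}g\gg0$. The implicit function
theorem now provides the nearby solutions $u'$. They are stable because
$L_{u'}^{-1}1$ is close in $X$ to $L_u^{-1}1\gg0$.

(iii) Let $\phi_n=t_nL_{u_n}^{-1}1\gg0$, where $t_n>0$ is chosen so that
$t_n+\|\phi_n\|_{C^1}=1$. Then $\Delta\phi_n$ is bounded in $L^p(\Omega)$. Along
a subsequence, $t_n\to t\ge0$ and $\phi_n\to\phi\ge0$ in $C^1_0(\Ob)$ and weakly
in $X$. We get $L_u\phi=t$ and $t+\|\phi\|_{C^1}=1$. Thus $\phi\not\equiv0$, and
$\phi\gg0$ by \eqref{hopf}.
\end{proof}

\section{A priori bound}\label{bound}

We bound the solutions from below and then from above. In both cases an integral
estimate is turned into a uniform one by (F2).

\begin{lem}\label{lower}
If $0\le\lambda\le R$ and $\|h^-\|_p\le R$, every solution of $(P_{\lambda,h})$
satisfies $u\ge-C$.
\end{lem}

\begin{proof}
Let $m=\max u^-$. Testing the equation with $u^-$ gives
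$$
\mu_1\int u^-|\nabla u|^2\le\int(\lambda cu^-+h^-)u^-\le C(1+m)^2 .
$$
By Poincar\'e's inequality for $(u^-)^{3/2}$, we get
$\int(1+u^-)^3\le C(1+m)^2$. On $\{u<0\}$ we have
$-\Delta(-u)\le(\lambda c+h^-)(1+u^-)$, so (F2) yields
$$
m^s\le C\int(1+u^-)^s\le C(1+m)^{s-3}\int(1+u^-)^3\le C(1+m)^{s-1}.
$$
Hence $m\le C$.
\end{proof}

\begin{thm}\label{upper}
If $0<\lambda\le R$ and $\|h\|_p\le R$, every solution of $(P_{\lambda,h})$
satisfies $u\le C/\lambda$.
\end{thm}

Together with Lemma \ref{lower}, this contains \cite[Theorem 3.3]{DJ}, including
the rate as $\lambda\to0^+$.

\begin{proof}
Put $\kappa=\mu_1/2$ and $\eps=\kappa/3$.

\smallskip\noindent
{\it Step 1: $\int e^{\eps u}\le Ce^{\sigma/\lambda}$, where $\sigma>0$ does not
depend on $\lambda,h,u$.}
Let $\zeta\in X$ solve $-\Delta\zeta=h$, so that $|\zeta|,|\nabla\zeta|\le B$
with $B=B(R)$. The function $v=u-\zeta$ satisfies
$$
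-\Delta v=\lambda cu+\mu|\nabla u|^2\ge\lambda cu+\kappa|\nabla v|^2-\mu_1B^2 .
$$
Therefore $w=e^{\kappa v}$ satisfies, with $d=1+\kappa\mu_1B^2$,
\begin{equation}\label{super}
-\Delta w+dw\ge w+\lambda\kappa\,cuw .
\end{equation}
Choose a compact set $K\subset\Omega$ with $c\chi_K\not\equiv0$, and let
$\psi\in X$ solve $-\Delta\psi+d\psi=c\chi_K$. By (F1), $\psi\gg0$, so
$c\chi_K\le\sigma c\psi$ with $\sigma=1/\min_K\psi$. The outer normal derivative
of $\psi$ is non-positive, and Green's formula gives
$$
\int(-\Delta w+dw)\psi=\int c\chi_Kw+\int_{\partial\Omega}\partial_n\psi
\le\sigma\int cw\psi .
$$
We combine this with \eqref{super} and with the inequality
$(\sigma-\lambda t)e^t\le\lambda e^{\sigma/\lambda}$, valid for all $t\in\R$:
$$
\int w\psi\le\int(\sigma-\lambda\kappa u)e^{\kappa u}\,e^{-\kappa\zeta}c\psi
\le Ce^{\sigma/\lambda}.
$$
Since $\delta^{-1/2}$ is integrable, so is $\psi^{-1/2}$. By H\"older's
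inequality,
$$
\int e^{\eps u}\le C\int w^{1/3}
\le C\Big(\int w\psi\Big)^{1/3}\Big(\int\psi^{-1/2}\Big)^{2/3}
\le Ce^{\sigma/\lambda}.
$$

\noindent
{\it Step 2: Conclusion.}
Let $M=\max u$. We may assume $M\ge1$. As $\mu\le\mu_2$, the function
$z=e^{\mu_2u}-1\in X$ satisfies
$$
-\Delta z\le\mu_2(\lambda cM+|h|)\,e^{\mu_2u}.
$$
By (F2), $e^{\mu_2M}\le CM\|e^{\mu_2u}\|_s$. Since $s\mu_2\ge\eps$, it follows
that
$$
e^{s\mu_2M}\le CM^s\int e^{s\mu_2u}
\le CM^se^{(s\mu_2-\eps)M}\int e^{\eps u}.
$$
By Step 1, $e^{\eps M}\le CM^se^{\sigma/\lambda}$. Using $M^s\le Ce^{\eps M/2}$
and taking logarithms, we obtain $\eps M/2\le C+\sigma/\lambda$. As
$\lambda\le R$, this gives $M\le C/\lambda$.
\end{proof}

\begin{cor}\label{compact}
Let $u_n$ solve $(P_{\lambda_n,h_n})$, where $(\lambda_n,h_n)\to(\lambda,h)$ in
$[0,+\infty[\,\times L^p(\Omega)$. If $\lambda>0$, or if $\max u_n$ is bounded,
then a subsequence converges in $X$ to a solution of $(P_{\lambda,h})$.
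\end{cor}

\begin{proof}
The sequence is bounded in $L^\infty(\Omega)$, hence in $X$ by Lemma \ref{reg}.
A subsequence converges in $C^1_0(\Ob)$, and then in $X$ by the equation.
\end{proof}

Finally, testing the equation with $\phi^2$, where $\phi\in C_c^\infty(\Omega)$,
shows that every solution satisfies
\begin{equation}\label{test}
\int(\lambda cu+h)\phi^2
=\int\big(2\phi\nabla u\cdot\nabla\phi-\mu|\nabla u|^2\phi^2\big)
\le\frac1{\mu_1}\int|\nabla\phi|^2 .
\end{equation}

\section{Results}\label{results}

\begin{lem}\label{second}
If $\lambda>0$ and $u$ is a stable solution of $(P_{\lambda,h})$, there is a
second solution $\tilde u\gg u$.
\end{lem}

\begin{proof}
For $a\ge0$, the solutions of $(P_{\lambda,h+a})$ are the fixed points of the
completely continuous map
$$
T_a:X\to X,\qquad T_a(v)=(-\Delta)^{-1}(\lambda cv+\mu|\nabla v|^2+h+a).
$$
By Lemma \ref{lower} they are bounded below independently of $a$, so
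\eqref{test} shows that there is none for some large $a=a_0$. By Corollary
\ref{compact}, an open ball $\mathcal B\subset X$ contains all the fixed points
for $0\le a\le a_0$. Hence
$$
\deg(I-T_0,\mathcal B)=\deg(I-T_{a_0},\mathcal B)=0 .
$$
But $I-T_0'(u)=(-\Delta)^{-1}L_u$ is invertible, so $u$ is an isolated fixed
point of index $\pm1$. There is thus another fixed point $\tilde u$, and
$\tilde u\gg u$ by Proposition \ref{stable}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solution $u_0$ is stable. As all solutions of $(P_0)$ are stable, it is
unique by Proposition \ref{stable}(i). Define
$$
\lb=\sup\{\Lambda\ge0\mid (P_\lambda)\text{ has a stable solution for all }
\lambda\in[0,\Lambda]\}.
$$

\noindent
{\it Step 1: Two solutions for $0<\lambda<\lb$.}
By Proposition \ref{stable}(i) and (ii), $\lb>0$, the stable solution
$u_{\lambda,1}$ is unique, and $\lambda\mapsto u_{\lambda,1}$ is a $C^1$ curve
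from $[0,\lb[$ to $X$ starting at $u_0$. Lemma \ref{second} gives
$u_{\lambda,2}\gg u_{\lambda,1}$.

\smallskip\noindent
{\it Step 2: $\max u_{\lambda,2}\to+\infty$ as $\lambda\to0^+$.}
Otherwise, by Corollary \ref{compact}, $u_{\lambda_n,2}\to u_0$ in $X$ for some
$\lambda_n\to0^+$. Since also $u_{\lambda_n,1}\to u_0$, this contradicts the
local uniqueness in Proposition \ref{stable}(ii).

\smallskip\noindent
{\it Step 3: The case $\lambda=\lb<+\infty$.}
By Corollary \ref{compact}, $u_{\lambda_n,1}$ converges in $X$ to a solution
$\overline u$ of $(P_{\lb})$ for some $\lambda_n\uparrow\lb$. It is semistable
by Proposition \ref{stable}(iii). It is not stable, since Proposition
\ref{stable}(ii) would then contradict the definition of $\lb$. By Proposition
\ref{stable}(i),
\begin{equation}\label{only}
\overline u\ \text{ is the only upper solution of }(P_{\lb}).
\end{equation}
In particular it is the only solution.
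\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
We use the Leray--Schauder continuation theorem \cite{LS,Ra}: if a completely
continuous family of maps on a Banach space, indexed by $\lambda\ge0$, has a
single fixed point for $\lambda=0$, and if its index is not zero, then its
component in the set of all fixed points is unbounded. This applies to $u_0$ in
$X$, and Lemma \ref{reg} shows that $\mathcal C^+$ is unbounded in
$\R\times C(\Ob)$ as well. The projection of $\mathcal C^+$ is an interval
containing $0$. If it is bounded, then $-C\le u\le C/\lambda$ on
$\mathcal C^+\setminus\{(0,u_0)\}$, and the second alternative follows.
\end{proof}

In the next two proofs we use that a solution $u$ of $(P_\lambda)$ satisfies
$F_{\lambda',h}(u)=(\lambda-\lambda')cu$. So, if $(\lambda-\lambda')cu\gneqq0$,
it is an upper solution of $(P_{\lambda'})$ which is not a solution.

\begin{proof}[Proof of Theorem \ref{pos}]
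Let $\lambda>0$. A solution $u\ge0$ of $(P_\lambda)$ is an upper solution of
$(P_0)$, and $u\neq u_0$ because $cu_0\not\equiv0$. Thus $u\gg u_0$ by
Proposition \ref{stable}(i). It follows that the open set
$\{\lambda\in\,]0,\lb[\ \mid u_{\lambda,1}\gg u_0\}$ is also closed in
$]0,\lb[$. It contains all small $\lambda$, because the derivative of
$u_{\lambda,1}$ at $\lambda=0$ is $L_{u_0}^{-1}(cu_0)\gg0$. So it is all of
$]0,\lb[$.

For $\lambda<\lambda'<\lb$, $u_{\lambda',1}$ is an upper solution of
$(P_\lambda)$ and not a solution, whence $u_{\lambda,1}\ll u_{\lambda',1}$.
Choosing $\phi$ in \eqref{test} with $\int cu_0\phi^2>0$ gives $\lb<+\infty$,
and $\overline u\ge0$ by passing to the limit. A solution $u\ge0$ for some
$\lambda>\lb$ would be an upper solution of $(P_{\lb})$ and not a solution,
against \eqref{only}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
For every $\lambda>0$, $u_0$ is an upper solution of $(P_\lambda)$ and not a
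solution. Hence $\lb=+\infty$ by \eqref{only}, and $u_{\lambda,1}\ll u_0$ by
Proposition \ref{stable}(i). The same argument, with $u_{\lambda,1}$ in place of
$u_0$, gives $u_{\lambda',1}\ll u_{\lambda,1}$ for $\lambda'>\lambda$.

Let $u\le0$ solve $(P_\lambda)$ with $\lambda>0$. Then $w=u_0-u\not\equiv0$
satisfies $-\Delta w-\mu\nabla(u_0+u)\cdot\nabla w=-\lambda cu\ge0$, so $w\gg0$
by (F1). By \eqref{convex}, $L_uw\gneqq0$. Thus $u$ is stable, and
$u=u_{\lambda,1}$.
\end{proof}

\section{Complement: starting from an upper solution}\label{compl}

Here we assume (A) but not the solvability of $(P_0)$. The same continuation
argument can be started from any upper solution.

\begin{prop}\label{exist}
If $(P_{\lambda,h})$ has an upper solution $\beta$, it has a semistable
solution.
\end{prop}

\begin{proof}
Let $g=-\Delta\beta-\mu|\nabla\beta|^2-1$, $\alpha=(-\Delta)^{-1}g$ and
$h_0=g-\mu|\nabla\alpha|^2$. Then $\alpha$ solves $(P_{0,h_0})$ and
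$F_{0,h_0}(\beta)\ge1$. Along the segment $(t\lambda,(1-t)h_0+th)$,
$0\le t\le1$, we therefore have $F(\beta)\ge1-t$. Let $J$ be the set of
$t\in[0,1[$ for which there is a stable solution. It contains $0$ and is open in
$[0,1[$. These solutions lie below $\beta$. By Corollary \ref{compact} and
Proposition \ref{stable}, there is a semistable solution for each
$t\in\overline J$, and it is stable if $t<1$, since it then differs from
$\beta$. So $J=[0,1[$ and $1\in\overline J$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.7]{DJ}}]
Suppose that $(P_0)$ has no solution $u\le0$ and that, for some $\lambda_0>0$,
$(P_{\lambda_0})$ has upper solutions $\beta_1,\dots,\beta_l$ with
$\min_j\beta_j\le0$. Then there is $\underline\lambda\in\,]0,\lambda_0]$ such
that $(P_\lambda)$ has no non-positive solution for
$0\le\lambda<\underline\lambda$ and exactly one for $\lambda=\underline\lambda$.
For $\lambda>\underline\lambda$ it has two solutions
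$u_{\lambda,1}\ll u_{\lambda,2}$, and $u_{\lambda',1}\ll u_{\lambda,1}\ll0$ when
$\lambda'>\lambda$.
\end{thm}

\begin{proof}
The semistable solution of $(P_{\lambda_0})$ lies below each $\beta_j$, so it is
non-positive. By Corollary \ref{compact} there is a least
$\underline\lambda\ge0$ for which a solution $v\le0$ exists. As $v$ does not
solve $(P_0)$, we have $\underline\lambda>0$ and $cv\lneqq0$. For
$\lambda>\underline\lambda$, $v$ is an upper solution and not a solution, so
there is a stable solution $u_{\lambda,1}\ll v$. Lemma \ref{second} gives
$u_{\lambda,2}$, and the monotonicity follows as for Theorem \ref{neg}. If
$(P_{\underline\lambda})$ had two non-positive solutions, its semistable
solution would be stable and $\ll0$. It would then persist, still negative, for
some $\lambda<\underline\lambda$, which is impossible.
\end{proof}

\begin{thm}[{\cite[Theorem 1.8]{DJ}}]
Let $\tilde h\in L^p(\Omega)$ with $\tilde h^+\not\equiv0$, and let
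$\lambda>\nu_1$, the first Dirichlet eigenvalue of
$-\Delta u+\mu_2\tilde h^-u=\nu cu$. There is $\overline k\in\,]0,+\infty[$ such
that, for $h=k\tilde h^+-\tilde h^-$, the problem $(P_{\lambda,h})$ has two
solutions $u_1\ll u_2$ if $0<k<\overline k$, exactly one if $k=\overline k$, and
none if $k>\overline k$.
\end{thm}

\begin{proof}
For $k=0$, the function $0$ is an upper solution. It is not a semistable
solution: otherwise $\tilde h^-\equiv0$ and $-\Delta\phi\ge\lambda c\phi$ for
some $\phi\gg0$, and multiplying by the first eigenfunction gives
$\lambda\le\nu_1$. So there is a stable solution for $k=0$. As in the proof of
Theorem \ref{main}, we continue it to a maximal interval $[0,\overline k[$, on
which Lemma \ref{second} applies. By Lemma \ref{lower} and \eqref{test},
$\overline k$ is finite. For $k=\overline k$ there is a solution which, as in
\eqref{only}, is the only upper solution. A solution for $k>\overline k$ would
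be a second one.
\end{proof}

\section{Appendix: Proof of Lemma \ref{reg}}

The argument is that of Amann and Crandall \cite{AC}. Let $\zeta\in X$ solve
$-\Delta\zeta+\zeta=f+u$, so that $\|\zeta\|_X\le C$. For $t\in[0,1]$ consider
\begin{equation*}
-\Delta y+y=\mu\big(|\nabla y|^2+2\nabla\zeta\cdot\nabla y
+t|\nabla\zeta|^2\big),\qquad y\in H^1_0(\Omega)\cap L^\infty(\Omega).
\tag{$E_t$}
\end{equation*}
Then $0$ solves $(E_0)$ and $u-\zeta$ solves $(E_1)$. If $y$ solves $(E_t)$ and
$z\in X$ solves $(E_r)$, then $v=y-z$ satisfies
\begin{equation}\label{diff}
-\Delta v+v=\mu|\nabla v|^2+b\cdot\nabla v+(t-r)\mu|\nabla\zeta|^2,
\end{equation}
where $b=2\mu\nabla(z+\zeta)$ is bounded.

\smallskip\noindent
{\it Step 1: $\|v\|_\infty\le B|t-r|$, where $B=\mu_2\|\nabla\zeta\|_\infty^2$.}
For either sign, $w=\pm v-B|t-r|$ satisfies
$-\Delta w-b\cdot\nabla w+w\le\mu_2|\nabla w|^2$. Testing with
$e^{\mu_2w}\phi$, $0\le\phi\in C^1_c(\Omega)$, shows that $W=e^{\mu_2w}-1$
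satisfies $-\Delta W-b\cdot\nabla W+qW\le0$ weakly. Here
$q=\mu_2we^{\mu_2w}/W$ (equal to $1$ where $w=0$) is positive and bounded. As
$W^+\in H^1_0(\Omega)$, the weak maximum principle \cite[Theorem 8.1]{GT} gives
$W\le0$, that is, $w\le0$.

\smallskip\noindent
{\it Step 2: There is $\tau=\tau(R)>0$ such that $\|y\|_X\le C(1+\|z\|_X^2)$ if
$y\in X$ and $|t-r|\le\tau$.}
By \eqref{diff} and (F1), $\|v\|_X\le C(\|\nabla v\|_{2p}^2+\|z\|_X^2+1)$. The
Gagliardo--Nirenberg inequality \cite{Ni} and Step 1 give
$$
\|\nabla v\|_{2p}^2\le C\|v\|_\infty\|v\|_X\le C|t-r|\,\|v\|_X ,
$$
and this term is absorbed when $|t-r|$ is small.

\smallskip\noindent
{\it Step 3: Conclusion.}
By (F1) and the implicit function theorem, the set of $t$ for which $(E_t)$ has
a solution $y_t\in X$ is open in $[0,1]$. Suppose that it contains $[0,T[$.
Starting from $y_0=0$ and applying Step 2 at most $1+1/\tau$ times, we get
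$\|y_t\|_X\le C$ for $t<T$. By compactness, $y_T$ exists and obeys the same
bound. Hence $y_1$ exists and $\|y_1\|_X\le C$. Step 1 with $t=r=1$ shows that
$u-\zeta=y_1$. \qed

\end{document}
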